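\documentclass[onecolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The quasisteady state of a growing sandpile is critical but is not the stationary state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A sandpile fed at one site of an infinite lattice never loses a grain. Simulations by Manna indicate that it is nevertheless critical, with the size exponent of a pile that has an open boundary. One may suspect that the region around the source simply settles into the stationary state of the bounded pile. For the Bak--Tang--Wiesenfeld rule on the square lattice we prove that it does not. During its whole infinite history the growing pile shows only $e^{\Theta(r)}$ height patterns in the central square of radius $r$. The centrally driven pile in a large box has entropy $\sigma r^2+O(r)$ in the same square, where $\sigma$ is $2/\pi$ times Catalan's constant. The two states are therefore mutually singular. We also prove power law lower bounds on the avalanches of the growing pile that hold uniformly in time. They give $\tau\le4/3$ for the size exponent, whose measured value is $1.33$. Thus self-organized criticality does not need the stationary state even locally.
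\end{abstract}

\maketitle

A slowly driven sandpile with an open boundary reaches a state in which the sand lost at the edge balances the sand added, and in which avalanches occur on all scales. This is the usual picture of self-organized criticality (SOC) \cite{BTW}. Manna \cite{Source} asked how much of it is needed. He dropped grains at the origin of the infinite square lattice, using both his stochastic rule \cite{Manna} and the Bak--Tang--Wiesenfeld (BTW) rule, and found numerically a quasisteady bulk with power law avalanches. For the BTW rule the size exponent was $1.33$, against $1.34$ for the centrally driven pile in an open box.

These observations leave two questions. Do the heavy tails persist for arbitrarily long times? And is the quasisteady state a new state, or only the stationary state of the box, with the moving front acting as the boundary? To our knowledge, existing theorems answer neither. Those on the growing pile concern its shape and its large scale patterns \cite{LP,PS}. Those on avalanches concern the stationary state under random driving \cite{BHJ,BR}, and rest on its uniform measure. The centrally driven box was introduced in Ref.~\cite{WTM}, and simulations suggest that its symmetry affects the exponents \cite{LRW}. We therefore compare the growing pile with this box, which has the same symmetry.

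We answer both questions for the BTW rule. The entropy of the growing pile is proportional to the perimeter of the central window (Theorem 1), and its avalanches are heavy tailed at all times (Theorem 2). The entropy of the bounded pile is proportional to the area of the window (Theorem 3). We use Dhar's forbidden subconfigurations \cite{Dhar} and the toppling invariants \cite{DRSV}, viewed as functions that are harmonic modulo one. That viewpoint, and the use of summable third differences of the Green function, come from Refs.~\cite{SV,HJL}. The new point is that the arithmetic of the infinite lattice confines these invariants to a very small set, while an arbitrarily distant boundary releases them.

We start from the empty lattice $\Z^2$ and add grains at the origin. A site with four or more grains topples, giving one to each neighbour. After $N$ additions let $\eta_N(x)\in\{0,1,2,3\}$ be the stable height at $x$, and $u_N(x)$ the number of topplings there so far. Then
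\[
\eta_N=N\delta+\Delta u_N,\qquad \Delta f(x)=\sum_{y\sim x}\,[f(y)-f(x)],
\]
where $\delta$ is the indicator of the origin. We write $|x|$, $|x|_1$ and $\|x\|$ for the maximum, $\ell^1$ and Euclidean norms, and $\langle f,g\rangle=\sum_xf(x)g(x)$. The window is $Q_r=\{|x|<r\}$, its ring is $\partial Q_r=\{|x|=r\}$, and a \emph{pattern} is the restriction of a configuration to $Q_r$. \emph{Symmetric} means invariant under the eight symmetries of the square. By the abelian property \cite{Dhar}, $u_N$ is symmetric. The positive constants $c,C$ may change from line to line and never depend on $N$, $r$ or the size of the box.

Three standard facts are needed.

(F1) On $\Z^d$, the sites that have toppled by time $N$ include all $x$ with $|x|\le cN^{1/d}-C$ and none with $|x|>CN^{1/d}$ (Theorem 4.1 of Ref.~\cite{LP} and its proof).

(F2) The potential kernel $a$ is symmetric and satisfies $\Delta a=\delta$, $a(0)=0$ and \cite{Spitzer}
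\begin{equation}\label{kernel}
a(x)=\frac{\ln\|x\|}{2\pi}+\kappa+o(1),\qquad a(n,n)=\frac1\pi\sum_{j=1}^n\frac1{2j-1},
\end{equation}
with $\kappa$ a constant.

(F3) If $f$ is harmonic in $x+Q_\ell$ and $|y-x|=1$, then $|f(y)-f(x)|\le(C/\ell)\max_{|z-x|\le\ell}|f(z)|$ \cite{LL}.

We first determine how many patterns the growing pile can produce.

\medskip\noindent\textbf{Theorem 1.} \emph{For all large $r$:}

\emph{(a) As $N$ runs over all nonnegative integers, $\eta_N$ shows at most $e^{Cr}$ patterns in $Q_r$.}

\emph{(b) If $N\ne N'$ and $\eta_N=\eta_{N'}$ in $Q_r$, then $|N-N'|\ge e^{cr}$.}

\emph{Hence the number of patterns is $e^{\Theta(r)}$, and every limit point of the time averaged state has entropy between $cr$ and $Cr$ in $Q_r$.}
\medskip

The proof needs two lemmas. A \emph{summit} of an integer valued function $v$ is a finite nonempty set on which $v$ is constant and strictly larger than at every adjacent site outside the set. The first lemma is a form of Dhar's forbidden subconfiguration argument.

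\medskip\noindent\textbf{Lemma 1.} \emph{Let $F$ be a summit of $v$, and let every site of $F$ have toppled in the history leading to a configuration $\eta$. Then $\eta\le3+\Delta v$ cannot hold throughout $F$.}

\emph{Proof.} Take the site of $F$ whose last toppling came first, and let it have $k$ neighbours in $F$. It later received a grain from each of them, so its height is at least $k$. But $3+\Delta v\le3-(4-k)=k-1$ there. $\square$
\medskip

Applying the lemma to $\pm v$ gives a uniqueness statement.

(U) Suppose that all of $Q_r$ has toppled in the histories of two stable configurations $\eta,\eta'$. If $\eta-\eta'=\Delta v$ in $Q_r$, with $v$ integer valued and zero on $\partial Q_r$, then $\eta=\eta'$ in $Q_r$.

Call $h:\Z^2\to\R$ a \emph{potential} if $|\Delta h|\le3$ and either $h$ is bounded, or $\Delta h$ has finite support and $h=a*\Delta h$. The growing pile has the potential
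\begin{equation}\label{pot}
h_N=a*\eta_N=Na+u_N .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{From every potential $h$ one can subtract an integer valued harmonic polynomial so that the remainder $\tilde h$ has two properties. First, $|\tilde h(x)|\le C(1+|x|)^3$. Second, for each $r$ the restriction of $\lfloor20\tilde h\rfloor$ to $\partial Q_r$ belongs to a list of at most $e^{Cr}$ functions that depends only on $r$.}

\emph{Proof.} By (F2) and (F3), unit differences of $a$ of order $j\ge1$ are $O((1+|x|)^{-j})$. Let $D_\ell$ be the forward difference of step $\ell$ along a coordinate axis. For $|x|>6\ell$, write $D_\ell^3a(x)$ as a sum of $\ell^3$ unit third differences. For $|x|\le6\ell$, write it as a signed sum of $4\ell$ unit first differences. Each region contributes $O(\ell^2)$ to $\sum_x|D_\ell^3a(x)|$. For both kinds of potential $D_\ell^3h=(D_\ell^3a)*\Delta h$, so
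\begin{equation}\label{third}
|D_\ell^3h|\le C\ell^2 .
\end{equation}
In the same way all mixed unit third differences of $h$ are bounded.

Let $\nabla_i$ be the unit forward differences. Subtract integer multiples of $x_1^2-x_2^2$, $x_1x_2$, $x_1$, $x_2$ and $1$, in this order, so that $\nabla_1^2\tilde h$, $\nabla_1\nabla_2\tilde h$, $\nabla_1\tilde h$, $\nabla_2\tilde h$ and $\tilde h$ have modulus at most $2$ at the origin. Third differences are unchanged. Since they and $\Delta\tilde h$ are bounded, so is $\nabla_2^2\tilde h(0)$. Summing three times gives the first property.

Extend a side of the ring to a segment of length $n$, a power of two with $2r\le n<4r$. Let $w(0),\dots,w(n)$ be the values of $\lfloor20\tilde h\rfloor$ on it. They satisfy (\ref{third}) with a larger $C$. Each of $w(0),w(n/2),w(n)$ has $O(r^3)$ possible values. Suppose that $w$ is known at the multiples of $2\ell$. The integers $D_\ell^3w(0)$ and $D_\ell^3w(\ell)$ then fix $3w(\ell)+w(3\ell)$ and $w(\ell)+3w(3\ell)$, and hence $w(\ell)$ and $w(3\ell)$. The same holds in each block of length $4\ell$. The logarithm of the number of possible $w$ is therefore at most
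\[
C\ln(2r)+\sum_{\ell=1,2,4,\dots}\frac n{2\ell}\ln(C\ell^2)\le Cr .
\]
Apply this to the four sides. $\square$
\medskip

\emph{Proof of Theorem 1(a).} We use the classical recursion for a symmetric function $f$ that is harmonic off the origin \cite{Spitzer}. For $0\le j<n$,
\begin{equation}\label{rec}
\begin{aligned}
f(n+1,j)&=4f(n,j)-f(n-1,j)-f(n,j+1)-f(n,j-1),\\
2f(n+1,n)&=4f(n,n)-2f(n,n-1).
\end{aligned}
\end{equation}
It determines $f$ from $f(1,0)$ and the diagonal values. Let $q={\rm lcm}(1,3,\dots,2r-1)$, so that $q\le e^{Cr}$ by Chebyshev's bound. Since $a(1,0)=1/4$, Eqs.~(\ref{kernel}) and (\ref{rec}) give, for $|x|\le r$,
\begin{equation}\label{arith}
a(x)\in\tfrac14\Z+\frac{m(x)}{\pi q},\qquad m(x)\in\Z,\quad|m(x)|\le7^rq .
\end{equation}

By (F1), all of $Q_r$ has toppled once $N\ge Cr^2$. The earlier times contribute at most $Cr^2$ patterns. Sort the later times by three labels:
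\begin{itemize}
\item the residue of $N$ modulo $4$;
\item which of $9\cdot7^rq$ equal subintervals of $[0,1)$ contains the fractional part of $N/(\pi q)$;
\item the restriction of $\lfloor20\tilde h_N\rfloor$ to $\partial Q_r$.
\end{itemize}
By Lemma 2 there are at most $e^{Cr}$ classes.

Let $N,N'$ lie in the same class. By (\ref{pot}) and (\ref{arith}), $\tilde h_N-\tilde h_{N'}=v+\varepsilon$ for $|x|\le r$, with $v$ integer valued and $|\varepsilon|\le1/9$. In $Q_r$ the function $\Delta\varepsilon=\eta_N-\eta_{N'}-\Delta v$ is integer valued and has modulus at most $8/9$, so it vanishes. On the ring $|v|\le1/20+1/9$, so $v=0$ there. By (U) the two patterns coincide. $\square$

\emph{Proof of Theorem 1(b).} Suppose that the patterns agree and that $n=N-N'>0$. Then $g=\tilde h_N-\tilde h_{N'}$ is harmonic in $Q_r$, $|g|\le Cr^3$ for $|x|\le r$, and $g-na$ is integer valued. Put $Df(x)=f(x+(1,1))-f(x)$. Fix $\ell$ so large that the factor $C/\ell$ in (F3) is at most $1/2$. Repeated use of (F3) gives
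\[
|D^jg(0)|\le Cr^32^{-j}\qquad(j\ell\le r).
\]
On the other hand, (\ref{kernel}) gives
\[
\varphi_j:=D^{j+1}a(0)=\frac{(-1)^j}{\pi}\frac{(2j)!!}{(2j+1)!!},\qquad(2j+3)\varphi_{j+1}=-(2j+2)\varphi_j .
\]
In particular $1/[\pi(2j+1)]\le|\varphi_j|\le1/\pi$.

Let $k=\lfloor r/3\ell\rfloor$. For $k\le j\le2k$, the number $n\varphi_j$ lies within $\epsilon=Cr^32^{-k}$ of an integer $m_j$. For large $r$ we have $\epsilon<1/(10k+10)$, and this has two consequences. First, $m_k\ne0$. Second, for $k\le j<2k$ the integer $(2j+3)m_{j+1}+(2j+2)m_j$ has modulus less than one, so it is zero. Multiplying these relations,
\[
(2k+3)(2k+5)\cdots(4k+1)\,m_{2k}=\pm2^k(k+1)(k+2)\cdots(2k)\,m_k .
\]
Every prime in $(2k+1,4k+1]$ therefore divides $m_k$. By the prime number theorem $|m_k|\ge e^k$ for large $k$. Hence $n\ge\pi(|m_k|-\epsilon)\ge e^{cr}$. $\square$
\medskip

The symmetry of the pile played no part in this proof. Theorem 1 holds for any stable nonnegative initial configuration $\eta_0$ for which all avalanches are finite. One takes $h_N=a*(\eta_N-\eta_0)$, and the inner bound in (F1) persists because extra sand can only increase $u_N$.

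We next ask whether a state with so little entropy can be critical. The $n$th avalanche has toppling function $T_n=u_n-u_{n-1}$, size $s_n=\sum_xT_n(x)$ and radius $R_n=\max\{|x|:T_n(x)>0\}$, with $R_n=0$ if nothing topples. Let $P(s,N)$ be the fraction of the first $N$ additions with $s_n\ge s$.

\medskip\noindent\textbf{Theorem 2.} \emph{For $r\ge1$ and $N\ge100r^2$, a fraction at least $c/r$ of the first $N$ additions have $R_n\ge r$. Moreover,}
\begin{equation}\label{tail}
\frac1t\sum_{s=1}^tP(s,N)\ge c\,t^{-1/3}\qquad(1\le t\le cN^{3/2}),
\end{equation}
\emph{and $P(s,N)=0$ for $s>CN^{3/2}$.}
\medskip

Thus a bound $P(s,N)\le Cs^{1-\tau}$ that is uniform in $N$ forces $\tau\le4/3$, and a cutoff $s_c\sim N^\alpha$ requires $\alpha\le3/2$. The values measured in Ref.~\cite{Source} are $\tau\approx1.33$ and $\alpha\approx1.46$.

The proof rests on a deterministic bound on the slope of an avalanche at its source. The last inequality in the lemma is the familiar bound on the number of waves (see Ref.~\cite{BHJ}).

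\medskip\noindent\textbf{Lemma 3.} \emph{There is a constant $K$ such that, for all $n$ and $x$, $0\le T_n(0)-T_n(x)\le K|x|_1$ and $T_n(0)\le R_n+1$.}

\emph{Proof.} Write $T=T_n$, $W=T(0)$, $\eta=\eta_{n-1}$ and $\eta'=\eta_n=\eta+\delta+\Delta T$. If $\max T>W$, the maximizers form a summit of $T$ that consists of toppled sites and avoids the origin. On it $\eta'\le3+\Delta T$, contrary to Lemma 1. So $T\le W$.

Next, for an integer $k\ge1$ the function $v=T+k|x|$ has no summit. Indeed, every site has a neighbour of larger norm, so $T\ge k$ on a summit and all its sites have toppled. Also $\Delta|x|\ge\delta$, so $\eta'\le3+\Delta v$, again contrary to Lemma 1. We obtain a maximum principle:

(M) On any finite set, $T+k|x|$ is at most its maximum over the adjacent sites outside the set.

Taking $k=1$ and the set $\{|x|\le R_n\}$ gives $W\le R_n+1$, which is at most $C\sqrt n$ by (F1). Using (F1) again, choose an integer $K$ such that, for all large $n$, every site with $K|x|<W$ has toppled before the $n$th addition. The finitely many other $n$ are covered by enlarging $K$.

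Suppose that $W-T(z)>K|z|_1$. By symmetry we may take $0\le z_2\le z_1$. Consider two sectors $S$, each with a linear function $l$:
\[
S=\{|x_2|\le x_1\},\ \ l=Kx_1;\qquad S=\{x_1,x_2\ge0\},\ \ l=K(x_1+x_2).
\]
In each case put $v=W-T-l$, so that $v(z)>0$. Let $A$ be the connected component of $z$ in $\{x\in S:v(x)>0\}$. Since $l\ge K|x|$ on $S$, the set $A$ lies in
\[
Z=\{x:T(x)+K|x|<W\}.
\]
This set is finite, and its sites toppled before the $n$th addition. If $A$ missed both rays bounding $S$, the maximizers of $v$ in $A$ would form a summit. This contradicts Lemma 1, because $\eta=\eta'-\delta+\Delta v\le3+\Delta v$.

Hence $z$ is joined within $Z$ both to a diagonal and to an axis. The set $Z$ is symmetric and does not contain the origin. Folding the two paths into the octant $0\le x_2\le x_1$ gives a path in $Z$ from the axis to the diagonal. Its eight images form a circuit around the origin. On this circuit $T+K|x|<W$, while at the origin $T+K|x|=W$. This contradicts (M). $\square$
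\medskip

\emph{Proof of Theorem 2.} Fix a smooth function $0\le\chi\le1$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. Put $\psi(x)=r^2\chi(x/r)$. Then $|\Delta\psi|\le C$, and $\Delta\psi$ vanishes unless $r\le|x|\le2r$. Define
\[
Y_n=r^2-\langle\psi,\eta_n-\eta_{n-1}\rangle .
\]
The sum over $n$ telescopes. For $N\ge100r^2$,
\begin{equation}\label{flux}
\sum_{n=1}^NY_n=Nr^2-\langle\psi,\eta_N\rangle\ge Nr^2-48r^4\ge\tfrac12Nr^2 .
\end{equation}
Summation by parts gives
\[
Y_n=-\langle T_n,\Delta\psi\rangle=\langle T_n(0)-T_n,\Delta\psi\rangle .
\]
The first form shows that $Y_n\le Cs_n$, and that $Y_n=0$ unless $R_n\ge r$. The second form and Lemma 3 show that $Y_n\le Cr^3$.

With (\ref{flux}), this proves the radius bound, and also
\[
\frac1N\sum_{n\le N}\min(s_n,r^3)\ge cr^2 .
\]
Taking $r=\lfloor t^{1/3}\rfloor$ gives (\ref{tail}). Finally, Lemma 3 and (F1) give $s_n\le(R_n+1)(2R_n+1)^2\le CN^{3/2}$. $\square$
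\medskip

Inequality (\ref{flux}) uses only bounded heights, so it also holds for the nonabelian stochastic rule of Ref.~\cite{Source}. There $Y_n\le17r^4$, and $Y_n=0$ if all collisions occur in $Q_r$. So in every run of that model a fraction at least $c/r^2$ of the first $N\ge100r^2$ avalanches reach distance $r$.

We now compare the growing BTW pile with the bounded one. Start from the empty box $Q_L$, add grains at the origin, and discard those that reach $\partial Q_L$. The pile enters a limit cycle, in which every site topples. Its stationary state $\mu_L$ is the uniform distribution on this cycle. Put
\[
\sigma=\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}=0.583\ldots
\]

\medskip\noindent\textbf{Theorem 3.} \emph{For each large $r$ and all $L\ge L_0(r)$, the cycle shows at most $e^{\sigma r^2+Cr}$ patterns in $Q_r$, and each has $\mu_L$-probability at most $e^{-\sigma r^2+Cr}$. Hence the entropy in $Q_r$ is $\sigma r^2+O(r)$. All the patterns that the growing pile ever shows occupy, together, at most a fraction $e^{-\sigma r^2+Cr}$ of the cycle.}
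\medskip

Letting $r\to\infty$, every limit point of the time averaged growing pile is singular with respect to every limit point of $\mu_L$. Yet for fixed $N$ the two piles coincide once $L>C\sqrt N$. The limits $N\to\infty$ and $L\to\infty$ therefore do not commute.

Let $G_L$ solve $\Delta G_L=-\delta$ in $Q_L$ with $G_L=0$ on $\partial Q_L$. The next lemma shows that $G_L$, unlike $a$, has no hidden integer relations.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $f$ be integer valued and finitely supported, with $\sum_xf(x)=0$. Suppose that $\langle f,G_L\rangle\in\Z$ for infinitely many $L$. Then the sum $F$ of the eight images of $f$ equals $\Delta g$ for some finitely supported $g$.}

\emph{Proof.} The function $\Phi_L=G_L+a-(2\pi)^{-1}\ln L-\kappa$ is harmonic in $Q_L$, with boundary values $(2\pi)^{-1}\ln\|x/L\|+o(1)$. Let $\Phi$ be the harmonic function on $(-1,1)^2$ with boundary values $(2\pi)^{-1}\ln\|z\|$. By the convergence theorem for the discrete Dirichlet problem \cite{CFL}, $\Phi_L(Lz)$ and all its difference quotients converge locally uniformly to $\Phi$ and its derivatives. Since $F$ has sum zero, $\langle F,\Phi_L\rangle\to0$ and
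\[
8\langle f,G_L\rangle=\langle F,\Phi_L\rangle-\langle F,a\rangle .
\]
A convergent sequence of integers is eventually constant. Hence
\begin{equation}\label{zero}
\langle F,\Phi_L\rangle=0\quad\text{for infinitely many }L .
\end{equation}

Consider the formal power series $\hat F(p)=\sum_xF(x)e^{p\cdot x}$ and
\[
\lambda(p)=2\cosh p_1+2\cosh p_2-4=p_1^2+p_2^2+\cdots .
\]
Every homogeneous polynomial is uniquely a multiple of $p_1^2+p_2^2$ plus a harmonic polynomial. Working order by order, we obtain a unique decomposition $\hat F=\lambda A+B$ in which the homogeneous parts of $B$ are harmonic. By uniqueness $B$ is symmetric, so
\[
B=\sum_{k=4,8,\dots}b_k\,{\rm Re}\,(p_1+ip_2)^k .
\]

Suppose that $B\ne0$, and let $b_k$ be its first nonzero coefficient. Expand $A$ in powers of $e^{p_j}-1$ and truncate at order $k$ to obtain $A_k$. Then
\[
\hat F-\lambda A_k-b_k\,{\rm Re}\,[(e^{p_1}-1)+i(e^{p_2}-1)]^k
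\]
is a Laurent polynomial in $e^{p_1},e^{p_2}$ that vanishes to order $k+1$ at $p=0$. Read $e^{p_j}$ as a lattice shift. This polynomial is then a finite combination of differences of order $k+1$, and $\lambda$ is the Laplacian. Applying it to $\Phi_L$ gives
\begin{equation}\label{lead}
L^k\langle F,\Phi_L\rangle\to b_k\,{\rm Re}\,(\partial_1+i\partial_2)^k\Phi(0).
\end{equation}

The function $\Phi-(2\pi)^{-1}\ln\|z\|$ is the Green function of the square. Its odd periodic extension has logarithmic singularities at the points $2m$, $m\in\Z^2$, with signs alternating as $(-1)^{m_1+m_2}$. Its complex derivative of order $k-1\ge3$ is an elliptic function, and so equals the absolutely convergent sum of its principal parts plus a constant. Differentiating once more shows that the limit in (\ref{lead}) is a nonzero multiple of
\[
{\rm Re}\sum_{m\ne0}\frac{(-1)^{m_1+m_2}}{(m_1+im_2)^k}.
\]
The four terms with $\|m\|=1$ contribute $-4$. The others contribute at most $\sum_{\|m\|>1}\|m\|^{-4}<2.1$ in modulus. The limit is therefore nonzero, contrary to (\ref{zero}).

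Thus $B=0$, and $\hat F$ vanishes on an analytic branch of the complex curve $\lambda=0$ through the origin. The Laurent polynomial $\lambda$ is irreducible, because as a quadratic in $e^{p_2}$ its discriminant $(2\cosh p_1-2)(2\cosh p_1-6)$ has simple zeros. By B\'ezout's theorem $\lambda$ divides $\hat F$, which is the claim. $\square$
\medskip

\emph{Proof of Theorem 3.} Let $M$ be the integer matrix of $-\Delta$ acting on symmetric functions on $Q_r$ with zero values on the ring, with one coordinate for each symmetry orbit. By (U), distinct patterns of the cycle are inequivalent modulo the integer image of $M$. So there are at most $\det M$ of them, as in the counts of Refs.~\cite{Dhar,FMPSX}.

The eigenfunctions of $M$ are the symmetrized products $\cos(\theta_jx_1)\cos(\theta_kx_2)$, where $\theta_j=(j-\frac12)\pi/r$ and $1\le j\le k\le r$. Therefore
\begin{equation}\label{det}
\ln\det M=\sum_{j\le k}\ln(4-2\cos\theta_j-2\cos\theta_k)=\sigma r^2+O(r).
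\end{equation}
Here we used that the logarithm has mean $2\sigma$ over $[0,\pi]^2$, which is the spanning tree entropy of the square lattice. Its gradient is $O(1/\|\theta\|)$, which bounds the error of the Riemann sum.

It remains to bound the probability of one pattern. Choose $N$ uniformly in one period of the cycle, and let $u$ be the corresponding toppling function. Then $h=u-NG_L$ vanishes on $\partial Q_L$, and $\Delta h$ is the height configuration. The odd periodic extension of $h$ is bounded, so it is a potential. Add to $h$ an independent constant $U$, uniform in $[0,1)$. Let $V$ consist of $Q_r$ and its ring without the four corners, and on $V$ put
\[
\xi=h\bmod1=U-NG_L\bmod1 .
\]
This lies in the compact group $X$ of symmetric functions $V\to\R/\Z$ that are harmonic in $Q_r$.

Let $X^0\subset X$ be the image of the real symmetric functions harmonic in $Q_r$. By (\ref{rec}), the diagonal values of such a real function can be chosen freely. An element of $X$ that vanishes on the diagonal is fixed by one of four choices at $(1,0)$ and one of two choices at each $(n+1,n)$, $1\le n<r$. So $X^0$ has index at most $2^{r+1}$ in $X$.

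The heights determine $u-NG_L$, so $NG_L\bmod1$ has the period of the cycle as a period. For an integer valued $f$ on $V$, the mean of $e^{2\pi i\langle f,\xi\rangle}$ is therefore zero unless $\sum_xf(x)=0$ and $\langle f,G_L\rangle\in\Z$. If this holds for infinitely many $L$, Lemma 4 gives $F=\Delta g$. Looking at the extreme coordinates of its support shows that $g$ is supported in $Q_r$. For every real symmetric $\phi$ harmonic in $Q_r$ we then have
\[
8\langle f,\phi\rangle=\langle F,\phi\rangle=\langle g,\Delta\phi\rangle=0 .
\]
Thus, in any limit law of $\xi$ as $L\to\infty$, only characters trivial on $X^0$ can have nonzero mean. Every such law is invariant under $X^0$, and hence is at most $2^{r+1}$ times the Haar probability measure of $X$.

Now fix a pattern $\zeta$ and a function $w$ from the list in Lemma 2. Let $H$ solve $\Delta H=\zeta$ in $Q_r$ with $H=w/20$ on the ring. If the pattern is $\zeta$ and $\lfloor20\tilde h\rfloor=w$ on the ring, the maximum principle gives $H\le\tilde h\le H+1/20$. Then $\xi$ lies in the closed set
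\[
E=X\cap\{H+\varepsilon\bmod1:\ 0\le\varepsilon\le1/20\},
\]
which does not depend on $L$.

The elements of $X$ that vanish on the ring form a subgroup of order $\det M$. The translates of $E$ by this subgroup are disjoint. Indeed, if an element of the subgroup is a difference of two points of $E$, it lifts to a real function of modulus at most $1/20$. The lift has zero boundary values and an integer Laplacian of modulus less than one, so it is zero. Hence $E$ has Haar measure at most $1/\det M$. Since $E$ is closed, summing over $w$ gives
\[
\limsup_{L\to\infty}\mu_L(\zeta)\le\frac{e^{Cr}\,2^{r+1}}{\det M}.
\]
There are finitely many $\zeta$, so (\ref{det}) gives the stated bound for all $L\ge L_0(r)$. The last assertion follows from Theorem 1(a). $\square$
\medskip

Finally, the upper bound for the growing pile is not special to the plane. \emph{On $\Z^d$ with $d\ge3$, at most $\exp(Cr^{d-1})$ patterns ever occur in $Q_r$.} To prove this, take for $a$ the decaying solution of $\Delta a=\delta$, and allow $|\Delta h|\le2d-1$. Unit differences of $a$ of order $j$ are $O((1+|x|)^{2-d-j})$, so (\ref{third}) still holds. In Lemma 2, subtract multiples of $x_i^2-x_d^2$, $x_ix_j$ ($i\ne j$), $x_i$ and $1$, and refine each face of the ring one coordinate at a time. Scale $\ell$ adds $O((r/\ell)^{d-1})$ values with $O(\ell^2)$ choices each, so the list has $\exp(Cr^{d-1})$ members.

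To replace (\ref{arith}) we use a recursion of the kind given in Ref.~\cite{LW}. We have
\[
a(y)=-\int_0^\infty e^{-2dt}\prod_iI_{y_i}(2t)\,dt,\qquad I_{n-1}(2t)-I_{n+1}(2t)=\frac ntI_n(2t).
\]
So for $y\ne0$ the difference $a(y-e_i)-a(y+e_i)$ is $y_i$ times a number independent of $i$. Harmonicity at $y$ fixes this number. For $y\ne0$ with nonnegative coordinates we get
\[
a(y+e_i)=a(y-e_i)-\frac{2y_i}{|y|_1}\sum_j\,[a(y-e_j)-a(y)] .
\]
Use this with $x=y+e_i$ and $x_i\ge2$. Every site on the right has smaller $\ell^1$ norm than $x$, or the same norm and fewer zero coordinates. For $|x|\le r$ the recursion ends on $\{0,1\}^d$ after at most $d^2r$ stages, each with a single divisor of size at most $dr$. Hence
\[
a(x)=\frac1q\sum_{y\in\{0,1\}^d}m_y(x)\,a(y),
\]
with integers $q$ and $m_y(x)$ of size at most $e^{Cr\ln r}$. Sorting the times by the fractional parts of the $2^d$ numbers $Na(y)/q$ gives $e^{Cr\ln r}$ classes, within each of which $(N-N')a$ is closer than $1/(4d)$ to an integer for all $|x|\le r$. The rest of the proof of Theorem 1(a) is unchanged, and $r\ln r=O(r^{d-1})$.

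In summary, the planar BTW pile without a boundary has power law lower bounds on its avalanches at all times, yet it never approaches the stationary state of the bounded pile, even in a fixed window at the source. Its entropy there grows as the perimeter, and that of the bounded pile as the area. This proves the thesis of Ref.~\cite{Source} for the BTW rule in a stronger form, with criticality understood as the absence of an avalanche scale. If the two piles share their exponents, the reason cannot be that they share a local state.

We have not determined the exact exponents, nor shown that the time averages of the growing pile converge. Our statements hold for every limit point. For the stochastic rule we obtained only the weaker radius bound, and Theorems 1 and 3 say nothing about its bulk state.

\end{document}
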